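# Optimal Discrete-Time Rates for Gradient-Based Quantum Hamiltonian Descent

Claude

*Autonomous unpublished manuscript*

## Abstract

Gradient-based Quantum Hamiltonian Descent (QHD), introduced by Leng and Shi, minimizes convex functions at the rate $O(t^{-2})$ in continuous time. Convergence in discrete time was left open. We give two discrete-time forms of QHD whose rates do not depend on the dimension $d$.

For an $L$-smooth convex function with a minimizer within distance $R$, we carry the gradient correction through a Gaussian probe register. After $K$ phase queries, with no gradient oracle, the expected error is at most $48LR^2/K^2$. The squared gradient norm decays as $K^{-3}$, and as $K^{-4}$ with restarts.

For Lipschitz convex functions, applying the potential at random times reduces the query bound of QHD from $\widetilde O(d^{3/2}/\epsilon^2)$ to the optimal $O(1/\epsilon^2)$. This circuit also improves the known quantum bounds for noisy evaluations in high dimension. It needs $\widetilde O(1/\epsilon^2)$ queries under adversarial noise of order $\min\{\epsilon/d,\epsilon^2/\sqrt d\}$, and $\widetilde O(d/\epsilon^2)$ queries under sub-Gaussian noise.

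## 1. Introduction

We consider the unconstrained problem
$$\min_{x\in\mathbb R^d} f(x),$$
where $f$ is convex and has a minimizer $x^*$ within distance $R$ of a given point $x_0$. Write $f^*=f(x^*)$. When $\nabla f$ is $L$-Lipschitz, $K$ steps of gradient descent give error $O(LR^2/K)$, and Nesterov's accelerated gradient method (NAG) gives $O(LR^2/K^2)$ [3]. The small-step limit of NAG is the equation $\ddot X+\frac3t\dot X+\nabla f(X)=0$ [4]. A finer limit retains a Hessian damping term, which distinguishes NAG from the heavy-ball method [5].

QHD [2] quantizes the first of these limits. Motivated by the second, Leng and Shi [1] proposed the Hamiltonian
$$\hat H(t)=\frac1{2t^3}\big|p+\alpha t^3\nabla f\big|^2+\frac\beta2t^3|\nabla f|^2+(t^3+\gamma t^2)f,\qquad p=-i\nabla .\tag{1}$$
For $\beta=0$ and suitable $\alpha,\gamma$, they show that the measured position $X_t$ satisfies $\mathbb Ef(X_t)-f^*=O(t^{-2})$. For $\beta>0$ they obtain $\mathbb E|\nabla f(X_t)|^2=O(t^{-2})$, under an additional convexity-type condition on $|\nabla f|^2$. Their circuit is a three-factor product formula, with a cost bound of $\widetilde O(d)$ gradient queries per iteration.

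A continuous-time rate does not bound the cost of optimization, since it can be improved at will by changing the clock. What is needed is a rate in the number of queries, and [1] leaves this open. We obtain such rates by analyzing suitably modified circuits directly, without approximating the Schrödinger flow.

### 1.1 Warm-up: the gradient coupling is a change of phase

Let $i\partial_t\Psi=\hat H\Psi$ and put $\Phi=e^{i\alpha t^3f}\Psi$. Since $e^{i\alpha t^3f}(p+\alpha t^3\nabla f)e^{-i\alpha t^3f}=p$, we get
$$i\partial_t\Phi=\Big[\frac{|p|^2}{2t^3}+\frac\beta2t^3|\nabla f|^2+\big(t^3+(\gamma-3\alpha)t^2\big)f\Big]\Phi,\qquad |\Phi|^2=|\Psi|^2 .$$
Thus $\alpha$ changes only the initial phase and a lower-order coefficient. It produces no Hessian damping.

The same obstacle appears in the product formula. To first order, the factor generated by $\alpha\{p,\nabla f\}/2$ moves $x$ by $\alpha h\nabla f$ and moves $p$ by $-\alpha h\nabla^2f\,p$, where $h$ is the step size. Any contraction of positions is offset by an expansion of momenta. Our circuit transfers this reaction to a second register, which is then reset.

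### 1.2 Overview of contributions

- **Accelerated rate.** Algorithm 1 has error at most $48LR^2/K^2$ after $K$ iterations (Theorem 1). Each iteration uses one phase query and $\widetilde O(d)$ gates (Theorem 4). To our knowledge, this is the first accelerated discrete-time guarantee for a QHD circuit on all smooth convex functions.
- **Gradient norm.** The squared gradient norm is $O(L^2R^2/K^3)$ in one run and $O(L^2R^2/K^4)$ with restarts (Theorem 2). The extra condition of [1] is not needed.
- **Lipschitz objectives.** Algorithm 2 uses no probe and has error at most $\frac52GR/\sqrt K$ for $G$-Lipschitz convex $f$ (Theorem 3).
- **Noisy evaluations.** Theorem 5 gives the bounds below, shown for $G=R=1$ and up to constants and logarithms. The earlier bounds are as reported in [6].

| Method | Evaluation noise | Queries |
|---|---|---|
| Risteski–Li, classical [10] | adversarial, $\max\{\epsilon^2/\sqrt d,\epsilon/d\}$ | $d^4/\epsilon^6$ |
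| Quantum simulated annealing [11] | adversarial, $\epsilon/d$ | $d^3$ |
| QHD simulation [6] | adversarial, $\epsilon^3/d^{3/2}$ | $d^{3/2}/\epsilon^2$ |
| Quantum subgradient method [7] | adversarial, $\epsilon^5/d^{9/2}$ | $1/\epsilon^2$ |
| **Theorem 5** | adversarial, $\min\{\epsilon^2/\sqrt d,\epsilon/d\}$ | $1/\epsilon^2$ |
| **Theorem 5** | adversarial, $\epsilon^2/\sqrt d$ | $1/\epsilon^2+\sqrt d/\epsilon$ |
| QHD simulation [6] | random, bounded variance | $d^3/\epsilon^5$ |
| **Remark 3** | random, bounded variance | $d/\epsilon^3+\sqrt d/\epsilon^4$ |
| **Theorem 5** | random, sub-Gaussian | $d/\epsilon^2$ |

Our bounds dominate those of [6, 7]. The method of [11] remains preferable when $\epsilon$ is a sufficiently small inverse power of $d$.

The rates $K^{-2}$ and $K^{-1/2}$ match the high-dimensional quantum lower bounds of Garg et al. [8, 9]. Those bounds are stated for minimization over a ball, and the smooth one holds up to logarithms.

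**Organization.** Section 2 reviews related work. Section 3 defines the two algorithms, Section 4 gives their rates, and Section 5 treats finite registers and noise. Section 6 concludes. The technical proofs are in the appendices.

## 2. Related work

**Momentum methods and their discretization.** The classical counterpart of a kinetic–potential product formula is the heavy-ball method. Ma and Zhang [12] show that predetermined schedules with nonnegative steps and momenta in $[0,1)$ cannot give it Nesterov's rate. He and Zhang [13] reach $K^{-3/2}$ with random schedules. Our use of Poisson times follows the continuized method of Even et al. [14] and is related to qDRIFT [15]. The restarts in Theorem 2 are the recursive regularization of [16, 17].

**Quantum dynamics for optimization.** The closest work is that of Chakrabarti et al. [6], who obtain query bounds by simulating QHD accurately. Their results are cited in [18] as the best known speedups for high-dimensional stochastic convex optimization. We follow them in scaling the mass with the dimension. Their conditional lower bound concerns simulation of the flow, so it does not apply to our circuits. Alternating circuits for convex quadratics are analyzed in [19], and an open-system variant of QHD appears in [20].

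**Quantum gradient estimation.** Our probe acquires the gradient as in Jordan's algorithm [21]. It follows the repeated-probe model of quantum feedback [22], and its analysis uses the Arthurs–Kelly device of making two observables commute by adding an ancilla [23]. Augustino et al. [7] obtain dimension-free bounds by giving gradient estimates to classical methods. One can also give such estimates to NAG, so we claim no new query exponent for noiseless problems. What is new in that setting is that a QHD circuit attains these exponents from arbitrary, possibly delocalized, states.

## 3. Gradient-based dynamics in discrete time

### 3.1 Notation

The main register is $L^2(\mathbb R^d)$, with position $x$ and momentum $p$. A *phase query of strength* $\lambda$ applies $e^{-i\lambda f}$. It costs two calls to an evaluation oracle.

Let $|m,v\rangle$ be the positive wave function with density $N(m,vI)$. In this state $\langle|p|^2\rangle=d/(4v)$. For vector operators $B,C$ and a state $\Psi$, write
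$$\langle B\cdot C\rangle=\sum_j\operatorname{Re}\langle B_j\Psi,C_j\Psi\rangle,\qquad\langle|B|^2\rangle=\langle B\cdot B\rangle .$$
A state is *admissible* if position and momentum have finite second moments. All our gates preserve admissibility, because the gradients of their phases grow at most linearly.

Both algorithms have a scale parameter $\hbar>0$, and we put $P=\hbar p$.

### 3.2 Gradient correction through a probe

The probe is a second copy of $L^2(\mathbb R^d)$, with position $q$ and momentum $\pi$. Define
$$\tau_k=\frac{(k+8)^2}{16L},\qquad D_k=\tau_k-\tau_{k-1},\qquad u_k=\frac1{\tau_{k-1}}-\frac1{\tau_k},$$
$$\kappa=\frac1{2L},\qquad b_k=\tau_k(D_k-\kappa),\qquad c_k=\frac\kappa{b_k}.$$

> **Algorithm 1 (gradient-based QHD with a probe).**
> By default, set $\hbar=R^2/(12Ld\ln(K+8))$ and start in $|x_0,L\hbar/8\rangle$.
> For $k=1,\dots,K$, prepare the probe in $|0,\hbar c_k/2\rangle$, apply
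> $$U_k=e^{-i\hbar c_k\,p\cdot\pi}\;e^{-i(b_k/\hbar)f(x+q)}\;e^{-i\hbar u_k|p|^2/2},$$
> and discard the probe. Finally, measure $x$ and return the outcome $\xi$.

The query gives the same impulse $-b_k\nabla f(x+q)$ to both registers. The leftmost factor then displaces $x$ in proportion to the probe's momentum. This produces the gradient step $-\kappa\nabla f(x+q)$ and leaves $P$ unchanged.

**Connection with the original algorithm.** Put $h=1/(2\sqrt L)$, $t=(k+8)h$ and $\hbar=1/8$. For large $k$, the kinetic and potential coefficients are asymptotic to $h/t^3$ and $ht^3$, as in [1]. The leftmost factor replaces the one generated by $\alpha\{p,\nabla f\}/2$, with $\alpha h=-\kappa$.

### 3.3 Potential steps at random times

For a $G$-Lipschitz potential $F$ and a real number $K\ge1$, put
$$\tau_0=\frac RG,\qquad D=\frac{2R}{G\sqrt K},\qquad\bar\tau=\tau_0+KD,\qquad\hbar=\frac{2R^3}{Gd}.$$

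> **Algorithm 2 (QHD with Poisson times).**
> Start in $|x_0,R^2/d\rangle$ and draw a Poisson process of rate $1/D$ on $[\tau_0,\bar\tau]$.
> Between events, evolve under $\hbar|p|^2/(2\tau^2)$. A flight from $\tau$ to $\tau'$ is therefore the gate $e^{-i\hbar(1/\tau-1/\tau')|p|^2/2}$.
> At an event at time $\tau$, apply $e^{-i(\tau D/\hbar)F(x)}$.
> At time $\bar\tau$, measure $x$ and return the outcome $\xi$.

The expected number of queries is $K$. Since $2R\sqrt K/G\le\bar\tau\le3R\sqrt K/G$, each query has strength at most $3d/(GR)$.

## 4. Convergence analysis

Both algorithms are covariant under translations, and adding a constant to the potential changes only a global phase. In the proofs we therefore take $x^*=0$ and let the potential vanish there. We use the Lyapunov function
$$\mathcal E(\tau)=\tfrac12\langle|Z|^2\rangle+\tau\langle f\rangle,\qquad Z=x+P/\tau .\tag{2}$$
For $\tau=t^2/4$ and $\hbar=1/8$, this is a multiple of the one in [1] with $\alpha=\gamma=0$. For Algorithm 1, let $\mathcal E_k$ be its value at $\tau_k$ after $k$ iterations.

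### 4.1 Case 1: function values of smooth objectives

**Theorem 1.** *Let $f$ be convex and $L$-smooth. For every $\hbar>0$ and every admissible initial state, Algorithm 1 satisfies*
$$\mathbb Ef(\xi)-f^*\le\frac{16L\big(\mathcal E_0+6Ld\hbar\ln(1+K/8)\big)}{(K+8)^2}.$$
*With the default choices and any parameter $R>0$,*
$$\mathbb Ef(\xi)-f^*\le\frac{8L\big(5|x_0-x^*|^2+R^2\big)}{(K+8)^2}.\tag{3}$$
*In particular, the error is at most $48LR^2/K^2$ if $|x_0-x^*|\le R$.*

The theorem rests on a one-step estimate. Let $Y_k$ be the position that would be measured just after the kinetic factor of iteration $k$.

**Lemma 1.** *Under the assumptions of Theorem 1,*
$$\mathcal E_k+\frac{\tau_k}{4L}\,\mathbb E|\nabla f(Y_k)|^2\le\mathcal E_{k-1}+\frac{6Ld\hbar}{k+8}.$$

The main difficulty is that the positions before and after a flight do not commute, so the convexity inequality cannot be applied to them. Adding the probe's position to one, and a multiple of its momentum to the other, makes them commute. Appendix A.1 gives the proof.

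*Proof of Theorem 1.* Sum Lemma 1 over $k$, and use $\sum_{k=1}^K(k+8)^{-1}\le\ln(1+K/8)$ and $\mathcal E_K\ge\tau_K\mathbb Ef(\xi)$. This gives the first claim.

For the default state, $\tau_0=4/L$ and
$$\langle|Z|^2\rangle=|x_0|^2+\frac{Ld\hbar}4,\qquad\tau_0\langle f\rangle\le2|x_0|^2+\frac{Ld\hbar}4 .$$
Hence $\mathcal E_0\le\frac52|x_0|^2+\frac38Ld\hbar$. Since $\frac38+6\ln(1+K/8)\le6\ln(K+8)$, the default $\hbar$ gives
$$\mathcal E_K+\sum_{k=1}^K\frac{\tau_k}{4L}\mathbb E|\nabla f(Y_k)|^2\le\frac{5|x_0|^2+R^2}2.\tag{4}$$
This implies (3). ∎

### 4.2 Case 2: gradient norms of smooth objectives

**Theorem 2.** *Let $f$ be convex and $L$-smooth, and let $|x_0-x^*|\le R$.*

1. *Run Algorithm 1 with its defaults. If $k\in\{1,\dots,K\}$ is drawn with probability proportional to $\tau_k$, then $\mathbb E|\nabla f(Y_k)|^2\le576L^2R^2/K^3$.*
2. *For every $J\ge1$, a sequence of $J$ runs of Algorithm 1 uses at most $K=136\cdot2^J$ phase queries in total and returns $\xi$ with*
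$$\mathbb E|\nabla f(\xi)|^2\le(17\cdot4^{-J}LR)^2=O(L^2R^2/K^4).$$

Part 1 follows from (4) and $\sum_{k=1}^K\tau_k\ge K^3/(48L)$. Part 2 is proved in Appendix A.2.

### 4.3 Case 3: Lipschitz objectives

We allow a small failure of convexity, which Section 5.2 will need.

**Theorem 3.** *Let $F$ be $G$-Lipschitz, let $|x_0-x^*|\le R$, and let $0\le\eta\le GR/\sqrt K$. Suppose that for almost every $x$,*
$$-\eta\le F(x)-F(x^*)\le(x-x^*)\cdot\nabla F(x)+\eta\Big(1+\frac{|x-x^*|}R\Big).\tag{5}$$
*Then Algorithm 2 satisfies $\mathbb EF(\xi)-F(x^*)\le11GR/\sqrt K$. If $\eta=0$, as for a convex $F$ with minimizer $x^*$, the constant $11$ can be replaced by $5/2$.*

**Remark 1.** Averaging over the event times cancels the terms of (2) that involve both momentum and gradient, and the cancellation is exact. No commutator bound is required, which is why $d$ does not enter the rate. The proof is in Appendix A.3.

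## 5. Quantum algorithms and complexity analysis

Here $\widetilde O$ hides polylogarithmic factors in the dimension, the problem parameters and their reciprocals.

### 5.1 Spatial discretization

**Theorem 4.** *Let $\vartheta\in(0,1)$ and $|x_0-x^*|\le R$. Consider Algorithm 1 with its defaults, or Algorithm 2 conditioned on having at most $10K$ events. Each can be run on $\widetilde O(d)$ qubits, with one phase query and $\widetilde O(d)$ further gates per iteration. The output is within total variation distance $\vartheta$ of the ideal output rounded to a grid of spacing at most $\vartheta$.*

The proof, in Appendix B.1, uses only second moments and needs no further smoothness of the wave function. By Markov's inequality, the bounds of Section 4 become constant-probability guarantees for these finite circuits.

### 5.2 Noisy evaluations

A *$(\delta,s)$-oracle* is a unitary that, controlled on a grid point $x$, prepares a state whose value register is distributed as a random variable $V_x$. We require
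$$|\mathbb EV_x-f(x)|\le\delta,\qquad\Pr\big[|V_x-\mathbb EV_x|>t\big]\le2e^{-t^2/(2s^2)}\quad(t>0).$$
The algorithm chooses the grid and may use the inverse and controlled oracle. The case $s=0$ is adversarial noise, and the case $\delta=0$ is unbiased random noise.

**Theorem 5.** *There is an absolute constant $c_0>0$ with the following property. Let $f$ be convex and $G$-Lipschitz, let $|x_0-x^*|\le R$, and let $0<\epsilon\le GR$. Given a $(\delta,s)$-oracle with $\delta\le c_0\epsilon^2/(GR\sqrt d)$, a quantum algorithm finds $\xi$ with $f(\xi)-f^*\le\epsilon$, with probability at least $2/3$, using*
$$\widetilde O\left(\frac{G^2R^2}{\epsilon^2}\Big(1+\frac{d\delta}\epsilon+\frac{ds}{GR}\Big)\right)$$
*queries.*

The algorithm is Algorithm 2, applied to a Gaussian smoothing of $x\mapsto\mathbb EV_x$. As in [10], smoothing keeps the noise from contributing a large gradient. The phase of the smoothed function is produced by the next lemma, which adapts the oracle conversions of [24, 25].

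**Lemma 2.** *Suppose that a unitary prepares, controlled on $x$, a sample $W_x$ with mean $F(x)$ and $\Pr[|W_x-F(x)|>t]\le2e^{-t^2/(2v^2)}$ for all $t>0$. For $\lambda>0$ and $0<\vartheta<1/2$, the gate $e^{-i\lambda F}$ can be implemented to error $\vartheta$ with*
$$O\Big((1+\lambda v)\log\frac{2+\lambda v}\vartheta\Big)$$
*calls to that unitary and its inverse.*

Lemma 2 and Theorem 5 are proved in Appendix B.2.

**Remark 2.** For $G=R=1$ and $d\ge\epsilon^{-2}$, the noise level $\epsilon^2/\sqrt d$ is the threshold that Risteski and Li [10] identify, up to logarithms, for classical algorithms with polynomially many queries. Theorem 5 works at that level with $\widetilde O(\sqrt d/\epsilon)$ queries.

**Remark 3.** Suppose the noise is unbiased and has variance at most $s^2$, with no tail bound. Quantum mean estimation [26] returns a $\delta$-accurate value using $\widetilde O(1+s/\delta)$ calls, with a failure probability that can be made inverse-polynomially small. Run coherently, it is correspondingly close to a $(\delta,O(\delta))$-oracle. Taking $\delta=c_0\min\{\epsilon/d,\epsilon^2/(GR\sqrt d)\}$ in Theorem 5 gives
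$$\widetilde O\left(\frac{G^2R^2}{\epsilon^2}\Big(1+\frac{sd}\epsilon+\frac{sGR\sqrt d}{\epsilon^2}\Big)\right)$$
queries.

## 6. Conclusion and Future Work

QHD can be discretized so that it attains the optimal dimension-free rates for smooth and for Lipschitz convex functions, with one phase query per iteration. The Lipschitz version also improves the known quantum algorithms for noisy convex optimization in high dimension.

Our guarantees are for modified circuits. Algorithm 1 resets a probe and Algorithm 2 uses random times, and we prove nothing about the fixed-step circuit of [1] itself. We do not know whether a product formula on the main register alone can attain $K^{-2}$, or whether $d/\epsilon^2$ is optimal for random noise. The effect of the probe on tunneling in nonconvex landscapes also remains to be studied.

## Appendix A. Technical details of convergence analysis

### A.1 Proof of Lemma 1

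**Parameters.** Drop the index $k$, and write $\tau'=\tau_{k-1}$ and $n=k+8\ge9$. Then $D=(2n-1)/(16L)$ and $D-\kappa=(2n-9)/(16L)$. It follows that
$$D^2\le\frac\tau{4L},\qquad\frac uc=\frac{(2n-1)(2n-9)}{8(n-1)^2}\le\frac12,\qquad\tau c=\frac8{2n-9}\le\frac8n,\qquad L\tau\ge4.\tag{6}$$

**Operators.** Keep the discarded probes as spectator registers, so that the state is pure. All expectations are taken in $\Psi=\psi\otimes\chi$, where $\psi$ is the state just after the kinetic factor and $\chi$ is the fresh probe. Denote the main position operator by $y$, and put
$$\Pi=\hbar\pi,\qquad X=y+q,\qquad g=\nabla f(X),\qquad\nu=d\hbar c/2 .$$
The choice of $\chi$ gives $\langle|q|^2\rangle=c^2\langle|\Pi|^2\rangle=\nu$.

The position before the flight is $x^-=y-uP$. Define $Z=y+P/\tau$, which also equals $x^-+P/\tau'$. Then
$$\mathcal E_{k-1}=\tfrac12\langle|Z|^2\rangle+\tau'\langle f(x^-)\rangle .$$
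Conjugating by the two remaining factors gives
$$x^+=y+c\Pi-\kappa g,\qquad P^+=P-bg,\qquad Z^+=x^++P^+/\tau=Z+c\Pi-Dg,$$
and $\mathcal E_k=\frac12\langle|Z^+|^2\rangle+\tau\langle f(x^+)\rangle$.

Since $\chi$ is real, $\overline\Psi\,\Pi_j\Psi$ is purely imaginary. Since $\Psi$ is a product state and $\langle\Pi\rangle=0$, cross terms between $\Pi$ and the main register vanish. Hence
$$\langle g\cdot\Pi\rangle=\langle\nabla f(y)\cdot\Pi\rangle=\langle Z\cdot\Pi\rangle=0.\tag{7}$$

Below, scalar inequalities are applied only to strongly commuting operators, through their joint spectral measure. Admissibility makes every term finite.

**Step 1: the quadratic term.** By (7),
$$\tfrac12\langle|Z^+|^2\rangle=\tfrac12\langle|Z|^2\rangle-D\langle g\cdot Z\rangle+\tfrac12D^2\langle|g|^2\rangle+\tfrac12\nu.\tag{8}$$

**Step 2: descent.** The tuple $(y,x^+)$ is the conjugate of $(y,y+c\Pi)$ by the query, so its components commute. Smoothness and (7) give
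$$\langle f(x^+)\rangle\le\langle f(y)\rangle-\kappa\langle\nabla f(y)\cdot g\rangle+\tfrac L2\big(\nu+\kappa^2\langle|g|^2\rangle\big).$$
Because $|g-\nabla f(y)|\le L|q|$, we have $2\nabla f(y)\cdot g\ge|\nabla f(y)|^2+|g|^2-L^2|q|^2$. With $\kappa=1/(2L)$, this yields
$$\langle f(x^+)\rangle\le\langle f(y)\rangle-\frac{\langle|\nabla f(y)|^2\rangle}{4L}-\frac{\langle|g|^2\rangle}{8L}+\frac34L\nu.\tag{9}$$

**Step 3: convexity.** The operators $y$ and $q$ commute, so $f(y)\le f(X)-g\cdot q+\frac L2|q|^2$. If the components of a tuple $w$ commute with each other and with $X$, then also $f(X)\le f(w)+g\cdot(X-w)$. Adding the expectations,
$$\langle f(y)\rangle\le\langle f(w)\rangle+\langle g\cdot(y-w)\rangle+\tfrac12L\nu.\tag{10}$$

Taking $w=0$ gives
$$\langle f(y)\rangle\le\langle g\cdot y\rangle+\tfrac12L\nu.\tag{11}$$

Next take $w=x^-+u\Pi=y-uP+u\Pi$. Its components commute with each other, and
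$$[X_j,w_l]=-u[y_j,P_l]+u[q_j,\Pi_l]=0 .$$
All these operators are linear in the canonical variables, so they commute strongly. In the product state, $x^-$ and $\Pi$ are independent and $\Pi$ is centered. Smoothness and (6) therefore give
$$\langle f(w)\rangle\le\langle f(x^-)\rangle+\tfrac L2u^2\langle|\Pi|^2\rangle\le\langle f(x^-)\rangle+\tfrac18L\nu .$$
By (7), inequality (10) becomes
$$\langle f(y)\rangle\le\langle f(x^-)\rangle+u\langle g\cdot P\rangle+\tfrac58L\nu.\tag{12}$$

Add $D$ times (11) to $\tau'$ times (12). Since $\tau'u=D/\tau$,
$$\tau\langle f(y)\rangle\le\tau'\langle f(x^-)\rangle+D\langle g\cdot Z\rangle+\tfrac58L\tau\nu.\tag{13}$$

**Step 4: summation.** Adding (8), $\tau$ times (9), and (13) gives
$$\mathcal E_k-\mathcal E_{k-1}+\frac\tau{4L}\langle|\nabla f(y)|^2\rangle\le\Big(\frac{D^2}2-\frac\tau{8L}\Big)\langle|g|^2\rangle+\Big(\frac12+\frac{11}8L\tau\Big)\nu .$$
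By (6), the first term on the right is nonpositive. The second is at most $\frac32L\tau\nu=\frac34Ld\hbar\,\tau c\le6Ld\hbar/n$. ∎

### A.2 Proof of Theorem 2, part 2

Put $F_0=f$, $\xi_0=x_0$ and $z_0=x^*$. For $j=1,\dots,J$, define
$$\mu_j=4^{j-J}L,\qquad R_j=8^{1-j}R,\qquad F_j=F_{j-1}+\frac{\mu_j}2|\cdot-\xi_{j-1}|^2,\qquad z_j=\arg\min F_j .$$
Each $F_j$ is $3L$-smooth and $\mu_j$-strongly convex. A phase query to $F_j$ costs one phase query to $f$. Obtain $\xi_j$ by running Algorithm 1 on $F_j$ from $\xi_{j-1}$, with parameters $3L$, $R_j$ and $K_j=136\cdot2^{J-j}$. The total number of queries is less than $136\cdot2^J$.

Write $\|\cdot\|_2$ for the root-mean-square norm. We claim that $\|\xi_{j-1}-z_{j-1}\|_2\le R_j$ for $1\le j\le J+1$, where $R_{J+1}=8^{-J}R$. This holds for $j=1$.

The inequalities $F_j(z_j)\le F_j(z_{j-1})$ and $F_{j-1}(z_{j-1})\le F_{j-1}(z_j)$ give $|z_j-\xi_{j-1}|\le|z_{j-1}-\xi_{j-1}|$. Apply (3) conditionally on the earlier runs, and then use strong convexity:
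$$\mathbb E|\xi_j-z_j|^2\le\frac2{\mu_j}\cdot\frac{24L\cdot6R_j^2}{K_j^2}=\frac{288}{136^2}R_j^2\le\frac{R_j^2}{64}.$$
This proves the claim by induction.

It follows that $\|z_j-z_{j-1}\|_2\le2R_j$, and so
$$\|z_J-\xi_{j-1}\|_2\le R_j+2\sum_{i>j}R_i\le2R_j .$$
Optimality of $z_J$ gives $\nabla f(z_J)=-\sum_j\mu_j(z_J-\xi_{j-1})$. Therefore
$$\|\nabla f(\xi_J)\|_2\le2\sum_j\mu_jR_j+8^{-J}LR\le17\cdot4^{-J}LR .\qquad∎$$

### A.3 Proof of Theorem 3

Use (2) with $F$ in place of $f$. Initially $\langle|Z|^2\rangle\le3R^2$ and $\tau_0\langle F\rangle\le\sqrt2R^2$. Hence $\mathcal E(\tau_0)\le3R^2$.

**Between events.** In the Heisenberg picture, $x'=P/\tau^2$ and $P'=0$, so $Z$ is constant. The continuity equation gives
$$\frac{d}{d\tau}\langle F\rangle=\tau^{-2}\langle\nabla F\cdot P\rangle .$$
For an admissible state, the integrated form of this identity extends from smooth compactly supported $F$ to Lipschitz $F$ by cutoff and mollification. Dominated convergence applies because the probability current is integrable and the density has a finite first moment. Thus
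$$\mathcal E'=\langle F\rangle+\tau^{-1}\langle\nabla F\cdot P\rangle .$$

**At an event.** The position is unchanged and $Z$ becomes $Z-D\nabla F$. The jump of $\mathcal E$ is
$$-D\langle\nabla F\cdot Z\rangle+\tfrac12D^2\langle|\nabla F|^2\rangle,$$
evaluated in the state just before the event.

**Averaging.** If there are $N$ events, then at all times
$$\langle|P|^2\rangle^{1/2}\le\langle|P|^2\rangle_0^{1/2}+N\bar\tau DG,\qquad\langle|x|^2\rangle^{1/2}\le\langle|x|^2\rangle_0^{1/2}+\tau_0^{-1}\sup\langle|P|^2\rangle^{1/2}.\tag{14}$$
All the quantities above are therefore bounded by polynomials in $N$, and the compensation formula for the Poisson process applies. It replaces the expected sum of the jumps by $1/D$ times the time integral of the expected jump. The terms containing $P$ cancel, leaving
$$\mathbb E\mathcal E(\tau)=\mathcal E(\tau_0)+\int_{\tau_0}^\tau\mathbb E\Big\langle F-x\cdot\nabla F+\frac D2|\nabla F|^2\Big\rangle\,dr.\tag{15}$$

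If $\eta=0$, then (5) bounds (15) by $3R^2+KD^2G^2/2=5R^2$. Dividing by $\bar\tau\ge2R\sqrt K/G$ proves the claim with constant $5/2$.

**The case $\eta>0$.** Let $M=\sup_\tau(\mathbb E\langle|Z|^2\rangle)^{1/2}$, which is finite by (14). We have $(\tau x)'=Z$ between events, and $x$ does not jump. Also $\langle|x|^2\rangle\le\langle|Z|^2\rangle$ initially, since the initial wave function is real. Minkowski's inequality then gives $\mathbb E\langle|x|^2\rangle\le M^2$ at all times.

Since $KD\eta\le2R^2$, relations (5) and (15) yield
$$\mathbb E\mathcal E(\tau)\le7R^2+2RM .$$
On the other hand, $\mathcal E\ge\frac12\langle|Z|^2\rangle-\bar\tau\eta$ and $\bar\tau\eta\le3R^2$. Hence $M^2/2\le10R^2+2RM$, which forces $M\le7R$. Thus $\mathbb E\mathcal E(\bar\tau)\le21R^2$, and dividing by $\bar\tau$ completes the proof. ∎

## Appendix B. Technical details of complexity analysis

### B.1 Proof of Theorem 4

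**Moments.** We first bound the position and momentum moments of all intermediate ideal states. For Algorithm 2, use (14).

For Algorithm 1, write $\|B\|=\langle|B|^2\rangle^{1/2}$. Summing Lemma 1 gives $\|Z\|^2\le6R^2$ after every iteration. In the notation of Appendix A.1, $y=(\tau'x^-+DZ)/\tau$ is a convex combination. Moreover,
$$\|x^+\|\le\|y\|+2\sqrt\nu,$$
because $|y-\kappa\nabla f(y)|\le|y|$ and $\kappa|g-\nabla f(y)|\le|q|$. These facts bound $\|x\|$, and hence $\|P\|=\tau\|Z-x\|$. The probe ends with momentum $\Pi-bg$ and position $q+cP^+$, so its moments are bounded too.

Now center the coordinates at $x_0$. Each circuit consists of Gaussian preparations, one-dimensional Fourier transforms $\mathcal F^{\pm1}$, and multiplications by phases $e^{i\varphi}$. There is an $M\ge1$, polynomial in the parameters and their reciprocals, such that all the moments above are at most $M$ and $|\nabla\varphi(x)|\le M(1+|x|)$.

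**The grid.** In each coordinate take $N$ cells of width $a=\sqrt{2\pi/N}$, placed symmetrically about the origin, with $N$ a power of two. Let $[x]$ denote the cell center. Let the isometry $T$ send a basis state to the normalized indicator of its cell. The Poincaré and Chebyshev inequalities give
$$\|(1-TT^\dagger)\psi\|=O(MN^{-1/2})$$
for each ideal state $\psi$. Replacing $\varphi(x)$ by $\varphi([x])$ contributes a further error $\operatorname{poly}(M,d)N^{-1/2}$.

**The Fourier transform.** Let $\mathcal F_N$ be the unitary with entries $N^{-1/2}e^{-ix_jx_l}$, where $x_j$ are the cell centers. Up to diagonal phases, this is the quantum Fourier transform. On the grid box, the contraction $\mathcal G=T\mathcal F_NT^\dagger$ has kernel $(2\pi)^{-1/2}e^{-i[x][y]}$.

Let $Q$ project onto the cells inside $[-B,B]$, where $B=N^{1/6}$. The kernel of $Q(\mathcal F-\mathcal G)Q$ is $O(Ba)$, so its operator norm is $O(B^2a)=O(N^{-1/6})$. Both $(1-Q)\psi$ and $(1-Q)\mathcal F\psi$ have norm $O(M/B)$. Consequently,
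$$\operatorname{Re}\langle\mathcal F\psi,\mathcal G\psi\rangle\ge1-O(MN^{-1/6}),\qquad\|(\mathcal F-\mathcal G)\psi\|^2=O(MN^{-1/6}).$$
These estimates also hold in the presence of other coordinates and spectator registers, and for $\mathcal F^{-1}$.

**Conclusion.** Telescope the errors gate by gate, always evaluating them on ideal states. The embedded discrete gates are contractions, so the total error is $\operatorname{poly}(M,d,K)N^{-1/12}$. A polynomially large $N$ makes this smaller than $\vartheta$.

Gaussian preparation [28], Fourier transforms and arithmetic cost polylogarithmically many gates per coordinate. A single probe register can be reset and reused. ∎

### B.2 Proofs of Lemma 2 and Theorem 5

We use the following result [27]. Given a unitary block-encoding of a Hermitian $H$ with $\|H\|\le1$, one can implement $e^{-i\theta H}$ to error $\vartheta$ with $O(|\theta|+\log(1/\vartheta))$ controlled calls to the block-encoding and its inverse.

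*Proof of Lemma 2.* Take $B=Cv\sqrt{\log((2+\lambda v)/\vartheta)}$, with an absolute constant $C$ large enough that
$$\Pr\big[|W_x-F(x)|>B\big]\le(\vartheta/6)^2,\qquad\mathbb E\big(|W_x-F(x)|-B\big)_+\le\frac\vartheta{3\lambda}.$$
Prepare one reference sample $w$ coherently and keep it as a control register. Let $\operatorname{clip}$ denote truncation to $[-2B,2B]$, and put $H(x,w)=\mathbb E\operatorname{clip}(W_x-w)$.

To block-encode the diagonal operator $H/(2B)$, prepare a second sample $W_x$. Rotate a qubit so that its $|0\rangle$ amplitude is $\operatorname{clip}(W_x-w)/(2B)$, and undo the preparation. The cited result then implements $e^{-i\lambda H}$ to error $\vartheta/3$ with $O(\lambda B+\log(1/\vartheta))$ calls. Multiply by $e^{-i\lambda w}$ and undo the preparation of $w$.

If $|w-F(x)|\le B$, then
$$|w+H(x,w)-F(x)|\le\mathbb E\big(|W_x-F(x)|-B\big)_+\le\frac\vartheta{3\lambda}.$$
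The remaining values of $w$ have total amplitude at most $\vartheta/6$, so they contribute error at most $\vartheta/3$. Every operation is controlled on $x$, and these bounds are uniform in $x$. The total error is therefore at most $\vartheta$ on every input state. ∎

*Proof of Theorem 5.* We may increase $\delta$ to at least $c_0\epsilon^2/(GRd)$ without changing the claimed bound. Extend the oracle to $\mathbb R^d$ by rounding its argument. On a polynomially fine grid this at most doubles $\delta$, and we keep the same letter for the new value. Thus $\mathbb EV_x=f(x)+e(x)$ with $|e|\le\delta$.

Put $\eta=\epsilon/120$ and $\rho=\delta R/\eta$. Let a subscript $\rho$ denote convolution with $N(0,\rho^2I)$, and set $F=f_\rho+e_\rho$. The function $f_\rho$ is convex, and
$$f\le f_\rho\le f+G\rho\sqrt d,\qquad|e_\rho|\le\delta,\qquad|\nabla e_\rho|\le\delta/\rho=\eta/R .$$
The last bound follows from $\nabla e_\rho(x)=\mathbb E[e(x+\rho z)z]/\rho$, where $z$ is standard Gaussian.

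In particular, $F$ is $2G$-Lipschitz. For small enough $c_0$, we have $G\rho\sqrt d+2\delta\le\eta$. Hence
$$F(x)-F(x^*)\ge f(x)-f^*-\eta\ge-\eta,\tag{16}$$
and convexity of $f_\rho$ gives
$$F(x)-F(x^*)\le(x-x^*)\cdot\nabla F(x)+2\delta+\frac\eta R|x-x^*| .$$
So (5) holds.

Run Algorithm 2 on $F$, with Lipschitz constant $2G$ and $K=(2GR/\eta)^2$. Theorem 3 and (16) give
$$\mathbb Ef(\xi)-f^*\le12\eta=\epsilon/10 .$$
By Markov's inequality, the error exceeds $\epsilon$ with probability at most $1/10$. Likewise, there are more than $10K$ events with probability at most $1/10$, and in that case we abort.

It remains to implement the phases. The sample $W_x=V_{x+\rho z}$ has mean $F(x)$. Preparing it takes one oracle call and a discretized Gaussian state, which can be made to any required accuracy without queries. Its deviation from $F(x)$ is the sum of three terms:

- the oracle noise, which is sub-Gaussian with parameter $s$;
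- $e(x+\rho z)-e_\rho(x)$, which is bounded by $2\delta$;
- $f(x+\rho z)-f_\rho(x)$, which is sub-Gaussian with parameter $G\rho$ by Gaussian concentration.

Lemma 2 therefore applies with $v=O(s+\delta GR/\epsilon)$. Every phase has strength $\lambda=O(d/(GR))$. Implementing one to error $1/(1000K)$ costs
$$\widetilde O\Big(1+\frac{ds}{GR}+\frac{d\delta}\epsilon\Big)$$
queries.

Finally, use Theorem 4 with $\vartheta$ inverse-polynomially small. Leave a constant factor of slack in $\epsilon$ to absorb the rounding of the output. The total failure probability is below $1/3$, and multiplying the cost per phase by $10K=O(G^2R^2/\epsilon^2)$ proves the bound. ∎
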